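# The exact mixing rate in the nonconventional strong law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kifer proved a strong law for averages of $F(X_{t_1(n)},\dots,X_{t_\ell(n)})$ when a mixing coefficient $\varpi_{q,p}(n)$ decays faster than $n^{-1/2}$. We find the exact rate for every $p,q\in[1,\infty]$. For bounded $F$ and $\ell\ge2$ it is $\sum_n \varpi_{q,p}(n)^{\max(p,q')}/n<\infty$. For $F$ with an $L\log L$ envelope we also find the exact balance between tails, mixing rate and approximation rate. For each family of polynomial times this gives a necessary and sufficient condition. For example, a $\rho$-mixing process needs no rate along $(n^2,n^2+n)$, whereas along $(n,2n)$ the exact condition is $\sum\rho(n)^2/n<\infty$. For $p\le q$ the rate for bounded $F$ cannot be improved even for strictly stationary processes.

## 1. Introduction

### Setting

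Let $X_m$, $m\ge0$, be $\mathbb R^d$-valued random variables with a common law $\mu$. Stationarity is not assumed. Let $\mathcal F_{k,l}$, $-\infty\le k\le l\le\infty$, be $\sigma$-algebras that increase with the interval $[k,l]$. The *natural family* is $\mathcal F_{k,l}=\sigma(X_m:k\le m\le l)$.

Fix $p,q\in[1,\infty]$, with conjugate exponents $p',q'$. As in [K], put
$$\varpi_{q,p}(\mathcal G,\mathcal H)=\sup\{\|E(V|\mathcal G)-EV\|_p:\ V\text{ is }\mathcal H\text{-measurable},\ \|V\|_q\le1\},$$
$$\varpi(n)=\sup_k\varpi_{q,p}(\mathcal F_{-\infty,k},\mathcal F_{k+n,\infty}),\qquad \beta_s(n)=\sup_m\|X_m-E(X_m|\mathcal F_{m-n,m+n})\|_s .$$
Up to constants, $(q,p)=(\infty,1)$, $(2,2)$, $(\infty,\infty)$ give the $\alpha$-, $\rho$- and $\phi$-mixing coefficients.

Given times $t_1,\dots,t_\ell:\mathbb N\to\mathbb Z_{\ge0}$, we ask whether almost surely
$$\frac1N\sum_{n=1}^NF(X_{t_1(n)},\dots,X_{t_\ell(n)})\longrightarrow\int F\,d\mu^{\otimes\ell}.\tag{1}$$

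### Known results

Kifer [K, Theorem 2.2] proves (1) under the following assumptions, together with constraints linking the exponents.

- The $t_i$ are strictly increasing and $t_i(n)\ge t_{i-1}(n)+\varepsilon n$.
- $F$ is locally Hölder, with growth of order $\iota$.
- $E|X_0|^{2q(\iota+2)}<\infty$.
- $\varpi(n)+\beta_q(n)^\theta$ has size $-1/2$, so in particular it is $o(n^{-1/2})$.

Hafouta and Kifer [HK, Chapter 3] and Hafouta [H] treat times that also depend on $N$. The strong law in [H] assumes a moment of order $w>4$ and $\sum n\phi(n)^{1-4/w}<\infty$. Rühr and Shi [RS] treat products, with rates of convergence, when $2\ell$-fold correlations decay like any negative power. Derrien and Lesigne [DL] need no mixing rate for products of bounded functions on a K-system, but they require both stationarity and polynomial times.

For conventional sums ($\ell=1$, $t_1(n)=n$), logarithmic rates go back to Berbee [Be] for bounded sequences and to Rio [R] for $\alpha$-mixing sequences. In that special case, condition (C2) below is Rio's quantile condition.

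### New results

We assume only the following about the times.

- **(T1)** For some $\delta>0$ and all $i$, $\ \sup_m\#\{n\le N:t_i(n)=m\}=O(N^{1-\delta})$.
- **(T2)** For $i\ne j$, $\ |t_i(n)-t_j(n)|\to\infty$ along a set of density one.

Call the times *narrow* if, for some $\delta>0$,
$$\sup_m\#\{n\le N:\min_it_i(n)\le m\le\max_it_i(n)\}=O(N^{1-\delta}).$$
For $\ell=1$ this is (T1). Call them *wide* if, after relabelling, $t_2(n)>t_1(\lceil\gamma n\rceil)$ for some $\gamma>1$ and all large $n$.

An *envelope* is a continuous $G:\mathbb R^d\to[1,\infty)$ such that $\int G\log G\,d\mu<\infty$ and, for some $K$, $G(x)\le KG(y)$ whenever $|x-y|\le1$. The main example is $1+|x|^\iota$. A Borel function $F$ is *admissible* if it is continuous $\mu^{\otimes\ell}$-almost everywhere and $|F(x_1,\dots,x_\ell)|\le C\sum_iG(x_i)$ for some $C$. Let $Q$ be the nonincreasing rearrangement of $G$ on $(0,1)$ with respect to $\mu$, and put
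$$H(u)=\int_0^{\min(u,1)}Q(v)\,dv .$$

We measure approximation in probability:
$$b_\varepsilon(n)=\sup_m\ \inf\{P(|X_m-Y|>\varepsilon):\ Y\text{ is }\mathcal F_{m-n,m+n}\text{-measurable}\}.$$
Thus $b_\varepsilon(n)\le\beta_1(n)/\varepsilon$, and $b_\varepsilon\equiv0$ for the natural family. Finally, put
$$\tau=\max(p,q'),\qquad \lambda=\begin{cases}(1/p-1/q)^{-1},&p<q,\\ \infty,&p\ge q,\end{cases}$$
with the convention $a^\infty=0$. Convergence of a series always refers to its tail.

**Theorem 1.** *Assume (T1) and (T2), and let $G$ be an envelope. Suppose that $\varpi(n)\to0$ and*
$$\sum_n\frac{\varpi(n)^\tau}n<\infty,\tag{C1}$$
$$\sum_n\frac{H(\varpi(n)^\lambda)}n<\infty,\tag{C2}$$
$$\sum_n\frac{H(b_\varepsilon(n))}n<\infty\quad\text{for every }\varepsilon>0.\tag{C3}$$
*Then almost surely (1) holds for all admissible $F$ simultaneously. If the times are narrow, (C1) can be omitted.*

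Since $\lambda\ge\tau$, condition (C1) implies (C2) when $G$ is bounded.

Theorem 1 contains Kifer's theorem. Indeed, by (4) below, all three conditions hold if $\varpi(n)+\beta_1(n)=O(n^{-c})$ for some $c>0$. For $F$ with growth of order $\iota$, the envelope then requires only $E|X_0|^\iota\log^+|X_0|<\infty$. If $G\in L^2(\mu)$, as under Kifer's assumptions, then $H(u)=O(\sqrt u)$, and the rate $(\log n)^{-2-c}$ already suffices.

Each of the three conditions is best possible. A *rate* is a nonincreasing sequence in $[0,1)$ tending to zero.

**Theorem 2.** *Let the $t_i$ be eventually strictly increasing and of at most polynomial growth. Let $G$ be an envelope that is not $\mu$-a.s. constant, and let $(a_n)$ be a rate. In each case below there are a process with marginal law $\mu$ and a continuous admissible $F$ for which (1) fails almost surely.*

*(a) The times are wide and $\sum a_n^\tau/n=\infty$. Here $\varpi(n)\le a_n$ for the natural family, and $F$ is bounded.*

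*(b) $\sum H(a_n^\lambda)/n=\infty$. Here $\varpi(n)\le a_n$ for the natural family.*

*(c) $\sum H(a_n)/n=\infty$. Here, for a suitable family, $\varpi(n)=0$ and $b_\varepsilon(n)\le a_n$ for all $n\ge1$ and $\varepsilon>0$.*

**Corollary 3.** *Let the $t_i$ be nonconstant polynomials with nonconstant pairwise differences. Let $G$ be as in Theorem 2, and let $(a_n)$, $(c_n)$ be rates. The following are equivalent.*

1. *The law (1) holds almost surely for all admissible $F$ whenever the marginal law is $\mu$, $\varpi(n)\le a_n$, and $b_\varepsilon(n)=O(c_n)$ for each $\varepsilon$.*
2. *We have $\sum_n\big(H(a_n^\lambda)+H(c_n)\big)/n<\infty$, and either all the $t_i$ have the same leading term or $\sum_na_n^\tau/n<\infty$.*

For the classical coefficients the exact conditions are as follows.

| Mixing | Same leading term | Otherwise |
|---|---|---|
| $\alpha$ | $\sum H(\alpha(n))/n<\infty$ | $\sum H(\alpha(n))/n<\infty$ |
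| $\rho$ | $\rho(n)\to0$ | $\sum\rho(n)^2/n<\infty$ |
| $\phi$ | $\phi(n)\to0$ | $\phi(n)\to0$ |

In view of [DL], one might hope that stationarity removes the need for (C1). For Kifer's class of times it does not.

**Theorem 4.** *There are strictly increasing times with $t_1(n)+n\le t_2(n)=O(n^2\log n)$ and the following property. Suppose $p\le q$, and let $(a_n)$ be a rate with $\sum a_n^\tau/n=\infty$. Then there is a strictly stationary process $X_m=(Z_m,Z'_m)$, uniform on $\{\pm1\}^2$, with $\varpi(n)\le a_n$ for the natural family, such that almost surely*
$$\frac1N\sum_{n\le N}Z_{t_1(n)}Z'_{t_2(n)}\not\longrightarrow0 .$$

We do not treat rates of convergence or times depending on $N$. We also leave open whether Theorem 4 holds for $p>q$.

## 2. Preliminaries

By duality, $\varpi_{q,p}(\mathcal G,\mathcal H)$ is the least $a$ such that
$$|\operatorname{Cov}(U,V)|\le a\|U\|_{p'}\|V\|_q\tag{2}$$
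for all bounded $\mathcal G$-measurable $U$ and bounded $\mathcal H$-measurable $V$. Hence $\varpi_{q,p}(\mathcal G,\mathcal H)=\varpi_{p',q'}(\mathcal H,\mathcal G)$.

If $c_n\ge0$ is nonincreasing and $n_k\asymp\theta^k$ with $\theta>1$, Cauchy condensation gives
$$\sum_nc_n/n<\infty\iff\sum_kc_{n_k}<\infty.\tag{3}$$

The function $H$ is nondecreasing, concave and subadditive, and $H(u)\ge uQ(u)\ge u$ on $(0,1)$. Moreover,
$$\sum_nH(n^{-c})/n\le\int_0^1Q(u)\big(1+c^{-1}\log(1/u)\big)\,du<\infty\qquad(c>0),\tag{4}$$
because $Q(u)\log(1/u)\le u^{-1/2}\log(1/u)+2Q(u)\log Q(u)$.

The first lemma is a one-step form of the martingale approximation used in [KV].

**Lemma 5.** *Let $r\ge1$ be an integer. Suppose that each $t_i$ takes each value at most $D$ times on $[1,N]$. Let $W_n=\prod_{i=1}^\ell g_{i,n}$, where $g_{i,n}$ is $[0,1]$-valued and $\mathcal F_{t_i(n)-r,t_i(n)+r}$-measurable. Then*
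$$\frac1N\sum_{n\le N}(W_n-EW_n)=A+B,\qquad EA^2\le\frac{10\ell^3Dr}N,\qquad\|B\|_\tau\le2\ell\varpi(r).$$

*Proof.* Reversing time replaces $(q,p)$ by $(p',q')$. So it suffices to prove the bound with $\|B\|_p$, for times in $\mathbb Z$.

For each $n$, sort the $\ell$ times and cut the list at every gap of size at least $3r$. Number the resulting clusters from left to right. Let $V_{n,j}$ be the product of the $g_{i,n}$ in the $j$th cluster. Let $[u_{n,j},v_{n,j}]$ be the convex hull of that cluster, enlarged by $r$ on each side. Then $v_{n,j-1}\le u_{n,j}-r$, and telescoping gives
$$W_n-\prod_jEV_{n,j}=\sum_jP_{n,j}(V_{n,j}-EV_{n,j}),\qquad P_{n,j}=\prod_{h<j}V_{n,h}\prod_{h>j}EV_{n,h}.$$
Here $P_{n,j}\in[0,1]$ is measurable with respect to $\mathcal G_{n,j}=\mathcal F_{-\infty,u_{n,j}-r}$. Write the $j$th term as $\Delta_{n,j}+R_{n,j}$, where
$$\Delta_{n,j}=P_{n,j}\big(V_{n,j}-E(V_{n,j}|\mathcal G_{n,j})\big).$$
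Then $|\Delta_{n,j}|\le1$, $E(\Delta_{n,j}|\mathcal G_{n,j})=0$ and $\|R_{n,j}\|_p\le\varpi(r)$. Take
$$A=\frac1N\sum_{n,j}\Delta_{n,j},\qquad B=\frac1N\sum_{n,j}(R_{n,j}-ER_{n,j}).$$
The bound on $B$ follows.

The variable $\Delta_{n,j}$ is $\mathcal F_{-\infty,v_{n,j}}$-measurable. So two such variables are orthogonal when their intervals $[u_{n,j}-r,v_{n,j}]$ are disjoint. There are at most $\ell N$ intervals. Each has length at most $3\ell r$ and contains the times of its cluster, so each meets at most $\ell D(9\ell r+1)$ of the intervals. This gives the bound on $EA^2$. ∎

The next lemma is a two-part mixing inequality in the spirit of Bradley and Peligrad [BP].

**Lemma 6.** *There is $C_0=C_0(p,q)\ge1$ with the following property. Suppose $a=\varpi_{q,p}(\mathcal G,\mathcal H)\le2^{-12}$. Let $U,V$ be $[0,M]$-valued, measurable for $\mathcal G,\mathcal H$ respectively, with variances at most $v$. Then*
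$$|\operatorname{Cov}(U,V)|\le v/16+C_0a^\lambda M^2 .$$

*Proof.* The operator $T:V\mapsto E(V|\mathcal G)-EV$ has norm at most $2$ on $L^1$ and on $L^\infty$. Put $e=1/p+1/q-1$ and $w=1/(1+|e|)\in[1/2,1]$. Interpolate the $L^q\to L^p$ bound, with weight $w$, against the $L^\infty$ bound if $e\ge0$ and against the $L^1$ bound if $e<0$. The Riesz–Thorin theorem, with a factor $2$ for real scalars, gives
$$\|T\|_{L^s\to L^{s'}}\le4a^w,\qquad\text{where } 1-2/s=w(1/p-1/q).$$
Hence $|\operatorname{Cov}(U,V)|\le4a^w\|U-EU\|_s\|V-EV\|_s$.

If $p\ge q$, then $s\le2$ and this is at most $v/16$. If $p<q$, then $s>2$ and it is at most $4v^{2/s}(a^\lambda M^2)^{1-2/s}$. Young's inequality completes the proof. ∎

In the second estimate below, the dependence on $M$ is linear. This is what yields the exact tail condition (C2).

**Lemma 7.** *Let $W_1,\dots,W_N$ be $[0,M]$-valued with $EW_n\le y$, and let $\overline W$ be their average. Suppose that $W_n$ is $\mathcal F_{u_n,v_n}$-measurable and that no integer lies in more than $D$ of the intervals $[u_n,v_n+r]$. If $\varpi(r)\le2^{-12}$ and $\max\{\varpi(r)^\lambda,(D/N)^{1/9}\}\le\pi\le1$, then*
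$$\operatorname{Var}\overline W\le C\pi M^2,\qquad E(\overline W-4y)_+\le C\pi M,$$
*where $C$ depends only on $p,q$.*

*Proof.* Greedy colouring in order of left endpoints splits the intervals into at most $D$ classes of pairwise disjoint intervals. Let $J$ be the least integer with $2^{-J}\le\pi$. Split each class, in time order, into groups of $16^{2J}$ variables. At most $D(2/\pi)^8\le256\pi N$ variables are left over, and they contribute at most $256\pi M$ to $\overline W$. By Minkowski's inequality and convexity, it suffices to prove both estimates for the average of one group.

A *round* replaces each successive batch of 16 variables by its average. The new variables are again measurable for intervals separated by at least $r$. If the old variables lie in $[0,M']$ and have variances at most $v$, then by Lemma 6 the new ones have variances at most
$$v/8+C_0\pi M'^2.\tag{5}$$
After $J$ rounds the variances are at most $8^{-J}M^2+\frac87C_0\pi M^2\le8C_0\pi M^2$. The group average is the average of these variables, so the first estimate follows.

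In the remaining $J$ rounds we also truncate. Starting from $M'=M$, we maintain three properties: the variables lie in $[0,M']$, their means are at most $y$, and their variances are at most $8C_0\pi M'^2$. By (5), each new average $Z$ satisfies
$$\operatorname{Var}Z\le2C_0\pi M'^2=8C_0\pi(M'/2)^2 .$$
If $M'\le4y$, leave $Z$ and $M'$ unchanged. Otherwise replace each $Z$ by $\min(Z,M'/2)$ and halve $M'$. Truncation increases neither mean nor variance, so the three properties persist. Since $M'/2-EZ\ge M'/4$, the part removed has expectation
$$E(Z-M'/2)_+\le\frac{\operatorname{Var}Z}{M'/4}\le8C_0\pi M'.$$

The final variable is at most $\max(4y,\pi M)$. The group average equals this variable plus the sum, over the rounds, of the averages of the removed parts. That sum has expectation at most $16C_0\pi M$. ∎

## 3. Proof of Theorem 1

Put $r_N=\lceil N^{\delta/2}\rceil$. In the narrow case, take $\delta$ from the definition of narrowness.

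**Step 1: products of Lipschitz functions.** Let $f_i:\mathbb R^d\to[0,1]$ be $\Lambda$-Lipschitz, and put $\Phi_n=\prod_if_i(X_{t_i(n)})$. We claim that almost surely
$$\frac1N\sum_{n\le N}\Phi_n\to\prod_i\int f_i\,d\mu.\tag{6}$$

Given $\varepsilon$ and $r$, choose $\mathcal F_{m-r,m+r}$-measurable $Y_m$ with $P(|X_m-Y_m|>\varepsilon)\le b_\varepsilon(r)+1/r$. Put $W_n=\prod_if_i(Y_{t_i(n)})$. Then
$$|\Phi_n-W_n|\le\ell\Lambda\varepsilon+\sum_i\mathbf 1\{|X_{t_i(n)}-Y_{t_i(n)}|>\varepsilon\}.\tag{7}$$
When the times $t_i(n)$ are at least $3r$ apart, (2) gives
$$\Big|E\Phi_n-\prod_i\int f_i\,d\mu\Big|\le\ell\varpi(r)+2\ell\big(\Lambda\varepsilon+b_\varepsilon(r)+1/r\big).$$
By (C3) and monotonicity, $b_\varepsilon(r)\to0$. Hence (T2) shows that (6) holds with $E\Phi_n$ in place of $\Phi_n$.

Now fix $\theta>1$, let $N$ run through the sequence $\lceil\theta^k\rceil$, and take $r=r_N$. By (C3) and (3), the averages over $n\le N$ of the indicators in (7) have summable expectations. They therefore tend to zero almost surely.

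Next, $N^{-1}\sum_{n\le N}(W_n-EW_n)\to0$ almost surely along this sequence. There are two cases.

- Under (C1), use Lemma 5. The quantities $EA^2=O(N^{-\delta/2})$ are summable. If $\tau<\infty$, so are the $E|B|^\tau$, by (C1) and (3). If $\tau=\infty$, then $\|B\|_\infty\to0$.
- For narrow times, use Lemma 7 with $M=1$, $[u_n,v_n]=[\min_it_i(n)-r,\max_it_i(n)+r]$ and $D=O(N^{1-\delta/2})$. The variances are $O(\varpi(r_N)^\lambda+N^{-\delta/20})$, which is summable by (C2) and (3).

Thus $\limsup|N^{-1}\sum_{n\le N}(\Phi_n-E\Phi_n)|\le2\ell\Lambda\varepsilon$ almost surely along the sequence. Letting $\varepsilon\downarrow0$ gives (6) along $\lceil\theta^k\rceil$. Since $0\le\Phi_n\le1$, letting $\theta\downarrow1$ through a countable set gives (6).

Apply (6) to a countable family of such functions whose span is dense in $C_0(\mathbb R^d)$. It follows that, almost surely, the empirical measures $\nu_N$ of the vectors $(X_{t_1(n)},\dots,X_{t_\ell(n)})$, $n\le N$, converge weakly to $\mu^{\otimes\ell}$.

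**Step 2: tails.** Fix $i$ and $R\in\mathbb N$, and put
$$T_N=\frac1N\sum_{n\le N}(G(X_{t_i(n)})-R)_+,\qquad y_R=\int(K^2G-R)_+\,d\mu .$$
For large $N$, let $r=r_N$ and
$$\pi=\pi_N=\varpi(r)^\lambda+b_1(r)+N^{-\delta/20}<1,\qquad M=Q(\pi).$$
Both $\pi M$ and $\int(G-M)_+\,d\mu$ are at most $H(\pi)$.

Choose $\mathcal F_{m-r,m+r}$-measurable $Y_m$ with $P(|X_m-Y_m|>1)\le\pi$, and put
$$V_m=\min\{M,(KG(Y_m)-R)_+\}.$$
When $|X_m-Y_m|\le1$ we have $G(X_m)\le KG(Y_m)\le K^2G(X_m)$. Therefore $EV_m\le y_R+\pi M$, and
$$(G(X_m)-R)_+\le V_m+(G(X_m)-M)_++M\mathbf 1\{|X_m-Y_m|>1\}.$$
Apply Lemma 7 to $W_n=V_{t_i(n)}$, with $y=y_R+\pi M$ and $D=O(N^{1-\delta/2})$. For large $N$ this gives
$$E(T_N-4y_R)_+\le(C+6)H(\pi_N).$$
The right side is summable over $N=2^k$, by subadditivity of $H$, (C2), (C3), (3) and (4). Since $NT_N$ is nondecreasing, we obtain
$$\limsup_NT_N\le8y_R\quad\text{almost surely.}\tag{8}$$

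**Step 3: conclusion.** Work on the event of full probability where $\nu_N\to\mu^{\otimes\ell}$ weakly and (8) holds for all $i$ and $R$. Let $F$ be admissible, scaled so that $|F|\le\sum_iG(x_i)$. Let $F_R$ be its truncation to $[-\ell R,\ell R]$.

The function $F_R$ is bounded and almost everywhere continuous, so $\int F_R\,d\nu_N\to\int F_R\,d\mu^{\otimes\ell}$. Also $|F-F_R|\le\sum_i(G(x_i)-R)_+$. Hence
$$\limsup_N\Big|\int F\,d\nu_N-\int F\,d\mu^{\otimes\ell}\Big|\le9\ell y_R,$$
and $y_R\to0$ as $R\to\infty$. ∎

## 4. Proof of Theorem 2(a)

With small probability, we make one block of signs a noisy copy of an earlier block. Wherever the time axis is cut, at most one side can detect this. That asymmetry produces the exponent $\tau$.

We use Bonami's inequality [Bo]. If $g=\sum_S\hat g(S)\chi_S$ is the Walsh expansion of a real function on a finite cube $\{\pm1\}^I$ with uniform measure, then
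$$\sum_S\eta^{|S|}\hat g(S)^2\le\|g\|_{1+\eta}^2\qquad(0<\eta\le1).\tag{9}$$
The hypothesis forces $\tau<\infty$. Put $\eta=\min(1,\tau'-1)>0$, so that $1+\eta\le\tau'=\min(p',q)$.

**Construction.** Let $J_k=\mathbb N\cap[\gamma^k,\gamma^{k+1})$. Choose $\theta>1$ and $k_0$ so that $t_1,t_2$ are strictly increasing on $[\gamma^{k_0},\infty)$ and, for $k\ge k_0$,
$$\max t_1(J_k)<\min t_2(J_k),\qquad \max t_2(J_k)\le n_k:=\lceil\theta^k\rceil.\tag{10}$$
Let $\xi_k$, $k\ge k_0$, be independent Bernoulli *switches* with means $\pi_k=(a_{n_k}/3)^\tau$. By (3), $\sum\pi_k=\infty$.

Each time $m$ carries two fair signs $Z_m,Z'_m$. For $j\in J_k$, call $(Z_{t_1(j)},Z'_{t_2(j)})$ a *pair of block $k$*. Given the switches, each pair of block $k$ has correlation $\eta\xi_k$, and all pairs and unpaired signs are mutually independent.

**Mixing.** Fix $m$ and $n\ge1$. Call the times $\le m$ the past and the times $\ge m+n$ the future. A pair is *past* or *future* if both its ends are, and *crossing* if it has one end in each. There are finitely many crossing pairs. A block containing one has $n_k\ge n$, so $\pi_k\le\pi:=(a_n/3)^\tau$.

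Let $\omega^-$ consist of the past signs outside crossing pairs, together with the switches of all blocks containing a past pair. Define $\omega^+$ in the same way for the future, and put $\omega=(\omega^-,\omega^+)$. By (10), no block contains both a past pair and a future pair. Hence $\omega^-$, $\omega^+$ and the remaining switches are mutually independent.

Since $t_2$ is increasing, at most one block contains both a past pair and a crossing pair. Let $\xi^-$ be its switch, or $0$ if there is no such block. Define $\xi^+$ likewise for the future, using that $t_1$ is increasing.

Let $z,z'$ be the vectors of left and right ends of the crossing pairs. Given $\omega$, each is uniform on the cube, and
$$E\big(\chi_S(z)\chi_{S'}(z')\,\big|\,\omega\big)=\mathbf 1_{S=S'}\,\eta^{|S|}\prod_{k:\ S\text{ meets block }k}E(\xi_k|\omega).$$
For $S\neq\emptyset$ the last product is at most $\pi+\xi^-+\xi^+$.

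Let $U=U(\omega^-,z)$ and $V=V(\omega^+,z')$ be bounded functions of the past and future signs. Let $u(\omega^-)$ and $v(\omega^+)$ be their $L^{1+\eta}$ norms in the cube variable. The Cauchy–Schwarz inequality and (9) give
$$|\operatorname{Cov}(U,V\,|\,\omega)|\le(\pi+\xi^-+\xi^+)\,u(\omega^-)\,v(\omega^+).$$
The conditional means $E(U|\omega)$ and $E(V|\omega)$ are functions of $\omega^-$ and $\omega^+$ respectively, so they are independent. Thus $\operatorname{Cov}(U,V)=E\operatorname{Cov}(U,V|\omega)$. By independence and the inequalities of Hölder and Jensen,
$$E(\xi^-uv)=E(\xi^-u)\,Ev\le\pi^{1/\tau}\|U\|_{\tau'}\|V\|_{\tau'},$$
and similarly for $\xi^+$. Therefore
$$|\operatorname{Cov}(U,V)|\le(\pi+2\pi^{1/\tau})\|U\|_{\tau'}\|V\|_{\tau'}\le a_n\|U\|_{p'}\|V\|_q .$$
So the sign process has $\varpi(n)\le a_n$.

**Failure of (1).** Since $\mu$ is not a point mass, there is a Lipschitz $f$ with $|f|\le1/2$, $\int f\,d\mu=0$ and $s:=\int f^2d\mu>0$. Given all signs and switches, draw the $X_m$ independently with laws $(1+(Z_m+Z'_m)f)\,d\mu$. Each $X_m$ then has law $\mu$. Conditioning on the signs in (2) shows that this process also has $\varpi(n)\le a_n$.

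Given the switches, the variables $f(X_{t_1(j)})f(X_{t_2(j)})$, $j\in J_k$, have mean $s^2\eta\xi_k$. Each is conditionally uncorrelated with all but a bounded number of the others. By Chebyshev's inequality and the Borel–Cantelli lemma,
$$\frac1{|J_k|}\sum_{j\in J_k}f(X_{t_1(j)})f(X_{t_2(j)})-s^2\eta\xi_k\to0\quad\text{almost surely.}$$
Almost surely $\xi_k=1$ infinitely often. Since $|J_k|\asymp\gamma^k$, the averages in (1) for $F=f(x_1)f(x_2)$ do not tend to $\int F\,d\mu^{\otimes\ell}=0$. ∎

## 5. Proofs of Theorem 2(b), (c) and Corollary 3

**Lemma 8.** *Let $p\le q$ and $P(B)\le\pi\le1/2$. Suppose that $\mathcal G$ and $\mathcal H$ are independent under $P(\cdot\,|B^c)$.*

*(i) Then $\varpi_{q,p}(\mathcal G,\mathcal H)\le18\pi^{1/\lambda}$.*

*(ii) Suppose also that $B$ is a disjoint union $B_1\cup B_2$, where $P(A\cap B_1)\le2\pi P(A)$ for all $A\in\mathcal G$ and $P(A\cap B_2)\le2\pi P(A)$ for all $A\in\mathcal H$. Then $\varpi_{q,p}(\mathcal G,\mathcal H)\le45\pi^{1/\tau}$.*

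*Proof.* In (2), subtract from $U$ and $V$ their conditional means on $B^c$. This leaves the covariance unchanged and multiplies each norm by at most $3$. For the new variables,
$$\operatorname{Cov}(U,V)=E(UV\mathbf 1_B)-E(U\mathbf 1_B)E(V\mathbf 1_B).$$
Normalize them so that $\|U\|_{p'}=\|V\|_q=1$. Since $1/p'+1/q+1/\lambda=1$, Hölder's inequality bounds the first term by $\pi^{1/\lambda}$ and the second by $\pi^{1/p+1/q'}\le\pi$. This proves (i).

In case (ii), $\|U\mathbf 1_{B_1}\|_{p'}\le2\pi^{1/p'}$. Hence $|E(UV\mathbf 1_{B_1})|\le2\pi^{1/p'+1/\lambda}=2\pi^{1/q'}$. Similarly $|E(UV\mathbf 1_{B_2})|\le2\pi^{1/p}$. The normalized covariance is thus at most $5\pi^{1/\tau}$. ∎

**Proof of Theorem 2(b), (c).** We use rare long runs, a standard device for conventional sums (compare [Be]).

Choose $n_k=\lceil\theta^k\rceil$ with $n_k\ge t_1(2^{k+1})$ for large $k$. In case (b), where necessarily $p<q$, put $\pi_k=(a_{n_k}/18)^\lambda$. In case (c), put $\pi_k=a_{n_k}$. Let $h_k=H(\pi_k)$. Then $h_k\to0$ and $1\le h_k/\pi_k\to Q(0+)$. By concavity and (3), $\sum h_k=\infty$.

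Put $\bar G=\int G\,d\mu$. Since $G$ is not a.s. constant, $\bar G/Q(0+)=1-3\eta$ for some $\eta\in(0,1/3]$. For a large $k_0$, let
$$\mathcal K=\{k\ge k_0:H(2^{-k})\le\eta h_k\}.$$
By (3) and (4), $\sum_{k\in\mathcal K}h_k=\infty$. For $k\in\mathcal K$ we have $\pi_k>2^{-k}$ and $h_k\le1/2$. So $L_k=\lfloor2^k\pi_k/h_k\rfloor$ satisfies
$$L_kh_k/\pi_k\ge2^{k-1},\qquad\pi_k/L_k\le2^{-k}.$$

For $k\in\mathcal K$, choose $\lfloor2^k/L_k\rfloor\ge h_k/(2\pi_k)$ disjoint runs of $L_k$ consecutive integers in $[2^k,2^{k+1})$. Give each run an independent switch, on with probability $\pi_k$, and an independent uniform variable $\Theta$ on $(0,1)$. Define $U_{t_1(j)}$ for $j$ in the run as follows.

- If the switch is off, use independent uniform variables on $(\pi_k,1)$.
- If the switch is on, put $U_{t_1(j)}=\pi_k\{\Theta+j/L_k\}$, where $\{\cdot\}$ is the fractional part.

All other $U_m$ are independent and uniform on $(0,1)$. Then every $U_m$ is uniform on $(0,1)$. Using independent auxiliary randomness at each time, draw $X_m$ from the conditional law of $\mu$ given $G=Q(U_m)$. Thus $X_m$ has law $\mu$, and $G(X_m)=Q(U_m)$ almost surely.

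For a run that is on, and $k$ large,
$$\sum_{j\in\text{run}}\big(G(X_{t_1(j)})-\bar G\big)\ge\frac{L_k}{\pi_k}\int_{\pi_k/L_k}^{\pi_k}Q-L_k\bar G\ge\frac{L_kh_k}{\pi_k}\Big(1-\eta-\frac{\bar G\pi_k}{h_k}\Big)\ge\eta2^{k-1}.$$
By the second Borel–Cantelli lemma, infinitely many runs are on. So (1) fails almost surely for $F=G(x_1)$.

In case (b), consider a past and a future at distance $n$. At most one run has times in both, and for that run $n_k\ge n$. Given that its switch is off, past and future are independent. Lemma 8(i) gives $\varpi(n)\le a_n$.

In case (c), attach to each time its "off" value and its auxiliary randomness. Attach the switch and $\Theta$ of each run to the first time of that run. Let the $\sigma$-algebra of an interval be generated by the variables attached to its times. Then $\varpi(n)=0$ for $n\ge1$. If $m$ belongs to no run, or to a run with $n_k\le n$, then $X_m$ is $\mathcal F_{m-n,m}$-measurable. Otherwise $X_m$ equals an $\mathcal F_{m,m}$-measurable variable outside an event of probability $\pi_k\le a_n$. Hence $b_\varepsilon(n)\le a_n$. ∎

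**Proof of Corollary 3.** Conditions (T1) and (T2) hold. Suppose all the $t_i$ have leading term $cn^g$. Then $\min_it_i(n)\le m\le\max_it_i(n)$ forces $n=(m/c)^{1/g}+O(1)$, so the times are narrow. Otherwise, after relabelling, $t_2/t_1$ tends to a limit in $(1,\infty]$, so the times are wide. Now apply Theorems 1 and 2. ∎

## 6. Proof of Theorem 4

**The times.** In this section put $L_j=2^{2^j+1}$ for $j\ge1$, so that $L_{j+1}\ge4L_j$. For $k\ge1$, define $j(k)$ by $2^{j(k)-1}\le k<2^{j(k)}$, and put $T_k=10kL_{j(k)}$. Set $t_1(1)=1$, $t_2(1)=2$, and
$$t_1(n)=T_k+n,\qquad t_2(n)=t_1(n)+L_{j(k)}\qquad(2^k\le n<2^{k+1}).$$
Since $2n<L_{j(k)}\le2n^2$, these times have the stated properties.

**The process.** The hypothesis forces $\tau<\infty$. Put $c=45^{-\tau}/9$ and $\pi_j=c(a_{2L_j}^\tau-a_{2L_{j+1}}^\tau)$. The sum of $1/n$ over $[2L_j,2L_{j+1})$ is $O(2^j)$, so $\sum_j2^ja_{2L_j}^\tau=\infty$. Therefore
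$$\sum_j2^j\pi_j\ge\frac12\sum_j2^j\sum_{i\ge j}\pi_i=\frac c2\sum_j2^ja_{2L_j}^\tau=\infty.\tag{11}$$

Let the *triggers* $(j,s)$, $j\ge1$, $s\in\mathbb Z$, be on independently with probabilities $\pi_j/L_j$. On the vertex set $\mathbb Z\times\{1,2\}$, the trigger $(j,s)$ has the *level $j$* edges
$$\{(u,1),(u+L_j,2)\},\qquad s\le u<s+L_j .$$
These touch only times in $[s,s+2L_j)$. An edge is *proposed* if it belongs to a trigger that is on. A proposed edge is *kept* if it shares no vertex with a proposed edge of lower level. Distinct edges of one level are disjoint, so the kept edges form a matching.

Given the triggers, assign independent fair signs to the kept edges and to the unmatched vertices. Both ends of a kept edge receive its sign. Let $Z_u,Z'_u$ be the signs at $(u,1),(u,2)$. The process $X_u=(Z_u,Z'_u)$ is strictly stationary and uniform on $\{\pm1\}^2$.

**Mixing.** Let the past be $(-\infty,0]$ and the future be $[n,\infty)$. Let $\Gamma^-$ and $\Gamma^+$ be the sets of kept edges lying entirely in the past and in the future. Given the triggers, the law of the past signs depends only on $\Gamma^-$, and the law of the future signs depends only on $\Gamma^+$.

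Call $(j,s)$ *near* if $2L_j\ge n$ and $|s|\le4L_j$. The expected number of near triggers that are on is at most
$$9\sum_{j:\,2L_j\ge n}\pi_j\le(a_n/45)^\tau=:\pi .$$
Let $B$ be the event that some near trigger is on, so that $P(B)\le\pi$.

Every trigger touching both past and future is near. Hence on $B^c$ no edge joins past and future, and $\Gamma^-$, $\Gamma^+$ are determined by disjoint sets of triggers. So past and future are independent given $B^c$.

List the near triggers in order of nondecreasing level. For a near trigger $e=(j,s)$, let $B_e$ be the event that $e$ is on and all later near triggers are off. Let $B'_e$ be the event that $e$ and all later near triggers are off. The events $B_e$ partition $B$ up to a null set, and $P(B'_e)\ge P(B^c)\ge1/2$.

A trigger $(j',s')$ with $j'>j$ that shares a vertex with $e$ has $|s'|\le6L_j+2L_{j'}\le4L_{j'}$. It is therefore a later near trigger. Consequently, on $B_e$, turning $e$ off changes the status of no edges except those of $e$ itself.

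If $s+L_j>0$, no edge of $e$ lies entirely in the past, so turning $e$ off leaves $\Gamma^-$ unchanged. For every past event $A$ we then have
$$P(A|B_e)=P(A|B'_e)\le2P(A).$$
If $s+L_j\le0$, no edge of $e$ lies entirely in the future, and the same inequality holds for future events $A$.

Let $B_1$ and $B_2$ be the unions of the $B_e$ of these two kinds. Lemma 8(ii) gives $\varpi(n)\le45\pi^{1/\tau}=a_n$.

**Failure of (1).** Fix $k$ and write $j=j(k)$. Consider the $2^k$ level $j$ edges $\{(t_1(n),1),(t_2(n),2)\}$ with $2^k\le n<2^{k+1}$. Let $E_k$ be the event that both of the following hold.

1. Some trigger $(j,s)$ with $T_k-L_j/2<s\le T_k$ is on. This implies that all these edges are proposed.
2. At most a quarter of these edges meet a proposed edge of lower level.

The first event has probability at least $1-\exp(-\pi_j/2)\ge\pi_j/4$. A given edge meets a proposed edge of lower level with probability at most $2\sum_i\pi_i\le1/8$. By Markov's inequality, the second event has probability at least $1/2$. The two events are independent, so $P(E_k)\ge\pi_{j(k)}/8$. Each $j$ occurs for $2^{j-1}$ values of $k$, so (11) gives $\sum_kP(E_k)=\infty$.

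The event $E_k$ depends only on triggers with $|s-T_k|\le2L_{j(k)}$, and these ranges are disjoint for distinct $k$. So the $E_k$ are independent, and almost surely infinitely many occur. On $E_k$ at least three quarters of the edges are kept, whence
$$\sum_{2^k\le n<2^{k+1}}Z_{t_1(n)}Z'_{t_2(n)}\ge2^{k-1}.$$
The averages therefore do not tend to zero. ∎

## References

[Be] H. Berbee, Convergence rates in the strong law for bounded mixing sequences, *Probab. Theory Related Fields* 74 (1987), 255–270.

[Bo] A. Bonami, Étude des coefficients de Fourier des fonctions de $L^p(G)$, *Ann. Inst. Fourier* 20 (1970), 335–402.

[BP] R. C. Bradley and M. Peligrad, Invariance principles under a two-part mixing assumption, *Stochastic Process. Appl.* 22 (1986), 271–289.

[DL] J.-M. Derrien and E. Lesigne, Un théorème ergodique polynomial ponctuel pour les endomorphismes exacts et les K-systèmes, *Ann. Inst. H. Poincaré Probab. Statist.* 32 (1996), 765–778.

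[H] Y. Hafouta, A functional CLT for nonconventional polynomial arrays, arXiv:1907.03303.

[HK] Y. Hafouta and Yu. Kifer, *Nonconventional Limit Theorems and Random Dynamics*, World Scientific, 2018.

[K] Yu. Kifer, A nonconventional strong law of large numbers and fractal dimensions of some multiple recurrence sets, arXiv:1012.2799.

[KV] Yu. Kifer and S. R. S. Varadhan, Nonconventional limit theorems in discrete and continuous time via martingales, *Ann. Probab.* 42 (2014), 649–688.

[R] E. Rio, A maximal inequality and dependent Marcinkiewicz–Zygmund strong laws, *Ann. Probab.* 23 (1995), 918–937. See also Chapter 3 of his *Asymptotic Theory of Weakly Dependent Random Processes*, Springer, 2017.

[RS] R. Rühr and R. Shi, Quantitative multiple pointwise convergence and effective multiple correlations, arXiv:1904.13055.
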